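\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\A}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\begin{document}
\begin{center}{\bf\Large THE FINE BOUNDARY TRACE FOR THE\\[2mm]
$p$-LAPLACE EQUATION WITH ABSORPTION}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study all positive solutions of $-\Delta_pu+u^q=0$ in a bounded $C^2$ domain of $\mathbb R^N$, for $p>N\ge2$ and every $q>p-1$. A boundary point is called singular if $\int_0t^{p-1}u^{q+1-p}dt$ diverges along its normal. We prove that a solution is determined by its singular set and its nontangential behaviour at the remaining points, and that it is the increasing limit of solutions whose integrals are uniformly bounded. In the plane we deduce that every positive solution is $\sigma$-moderate. This extends the theorem of Mselati, Dynkin and Marcus to a degenerate nonlinear operator. The main tool is a Sobolev inequality with weight $|\nabla u|^{p-2}$ whose constant is independent of $u$.
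\end{abstract}
\tableofcontents

\section{Introduction}
Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded $C^2$ domain and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. The question considered here is how to describe, by their boundary behaviour, all positive solutions of
\begin{equation}\label{eq}
-\Delta_pu+u^q=0\quad\text{in }\Omega,\qquad \sigma:=q+1-p>0,
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. A solution is \emph{moderate} if it has a $p$-harmonic majorant. It is \emph{$\sigma$-moderate} if it is an increasing limit of moderate solutions (this traditional name is unrelated to the exponent $\sigma$).

For $p=2$ the answer is known. The subcritical case $q<\frac{N+1}{N-1}$ is due to Le Gall \cite{LG} and Marcus and V\'eron \cite{MV1}. In the supercritical case, the $\sigma$-moderate solutions are classified by a fine trace \cite{DK,MV2}. That every positive solution is $\sigma$-moderate was proved by Mselati \cite{Ms} for $q=2$, by Dynkin \cite{Dy} for $q\le2$ and by Marcus \cite{Ma} for all $q$; see also \cite{AM}. The last two papers regard the equation as $-\Delta u+Vu=0$ with the singular potential $V=u^{q-1}$, which is the setting of V\'eron and Yarur \cite{VY}. In the appendix of \cite{VY}, Ancona shows that if $0\le V\le C\delta^{-2}$ and $V(x)|x-y|^{2-N}$ is not integrable in a nontangential cone at $y$, then the Poisson kernel of $-\Delta+V$ vanishes at $y$.

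For $p\ne2$ there is no representation formula, and bounded $p$-harmonic functions may fail to have radial limits almost everywhere \cite{Wo}. The linearized operator degenerates at critical points, and the strong comparison principle is open for $N\ge3$. Isolated boundary singularities are studied in \cite{BBV,BV}, but we know of no classification of general solutions.

We assume throughout that $\mathbf{p>N}$, and we put no upper bound on $q$. Let $y_t$ be the point at distance $t$ from $y\in\partial\Omega$ on the inner normal. For a small fixed $\beta_0$ set
\begin{equation}\label{I}
I_u(y)=\int_0^{\beta_0}t^{p-1}u^\sigma(y_t)\,dt,\qquad \Sing(u)=\{y\in\partial\Omega:I_u(y)=\infty\}.
\end{equation}
For $p=2$, by Harnack's inequality, $I_u(y)=\infty$ is Ancona's condition for $V=u^{q-1}$. We prove the following for positive solutions $u,v$ of \eqref{eq}.\smallskip

\noindent{\it 1- If $\limsup(1+u)/(1+v)\le1$ nontangentially at each point of $\partial\Omega\setminus\Sing(v)$, then $u\le v$. No condition is needed on $\Sing(v)$. In particular a solution is determined by its singular set and its nontangential behaviour off this set} (Theorem \ref{T1}).\smallskip

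\noindent{\it 2- $u$ is the limit of an increasing sequence of solutions $v_j$ such that each $I_{v_j}$ is bounded on $\partial\Omega$} (Theorem \ref{T2}).\smallskip

\noindent{\it 3- If $N=2$, a solution with bounded $I_v$ is comparable to a $p$-harmonic function. Hence every positive solution is $\sigma$-moderate} (Theorem \ref{T3}).\smallskip

\noindent The planar result also characterizes removable boundary sets (Corollary \ref{rem}).

In Section 2 we prove a Sobolev inequality with weight $|\nabla u|^{p-2}$. Inequalities of this type go back to Damascelli and Sciunzi \cite{DS}, with constants depending on the solution. We need a universal constant, and this is where $p>N$ enters. The pointwise Hessian inequality behind it is of the kind used in \cite{DPZZ,Sa}. In Section 3 we linearize the quotient of two solutions by a Picone identity, as in \cite{DSa}, and show that $I_v$ has bounded mean with respect to the exit measure of the resulting operator. This replaces Ancona's theorem, and it uses no Harnack inequality for that operator. Section 4 contains the proofs of 1 and 2, and Section 5 the proof of 3.

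The theory remains less complete than for $p=2$. We do not treat $p\le N$. The regular part of our trace is an asymptotic behaviour rather than a measure, and we do not characterize the traces which occur. For $N\ge3$ we do not know whether the solutions $v_j$ of 2 are moderate.

\section{The linearized operator}
\subsection{Notation and known facts}
Fix $\beta_0\le1$ such that normal coordinates are valid in $\{\delta\le10\beta_0\}$. The letter $D$ denotes one of the domains $\Omega_\beta=\{\delta>\beta\}$, $0\le\beta\le\beta_0$, and $\delta_D=\delta-\beta$. For $y\in\partial D$ we define $y_t$ and $I^D_u(y)$ as in \eqref{I}. Unless stated otherwise, constants $c,C$ depend only on $N,p,q,\Omega$, and not on $\beta$. Solutions are nonnegative weak solutions. The equation is invariant under $u\mapsto\ell^{p/\sigma}u(x_0+\ell\,\cdot)$. We use the following facts.\smallskip

\noindent(F1) The weak comparison principle holds. For $0\le f\in C(\partial D)$ there is a unique solution $\mathbb S[f]\in C(\overline D)$ with boundary value $f$, and $|\mathbb S[f]-\mathbb S[f']|\le\max|f-f'|$. Bounded $p$-Laplacian and bounded $C^{1,\alpha}$ boundary data give a bound in some $C^{1,\alpha'}(\overline D)$ \cite{Li}.\smallskip

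\noindent(F2) A subsolution in $B(x,r)$ satisfies $u^\sigma(x)\le Cr^{-p}$ \cite{Va}.\smallskip

\noindent(F3) By (F2), Harnack's inequality \cite{Tr} and the interior $C^{1,\alpha}$ estimate \cite{To}, the set of solutions in $D$ is compact in $C^1_{loc}(D)$. A nonzero solution is positive and satisfies $|\nabla\log u|\le C/\delta_D$. Hence, for $y\in\partial D$ and $\ell\le\beta_0$,
\begin{equation}\label{chain}
\Big|\log\frac{u(x)}{u(y_\ell)}\Big|\le C\log\frac{8\ell}{\delta_D(x)}\qquad\forall x\in D\cap B(y,4\ell).
\end{equation}

\noindent(F4) If $\Delta_pu=f\in L^\infty_{loc}$, then $f=0$ a.e.\ on $\{\nabla u=0\}$ \cite{Lou}. So the critical set of a positive solution has measure zero.

\subsection{A universal Sobolev inequality}
Write $p'=p/(p-1)$, $\|f\|_{s,\ell}=(\ell^{-N}\int|f|^s)^{1/s}$ and
$$\cE_u(\varphi)=\int\big(|\nabla u|^{p-2}|\nabla\varphi|^2+u^{q-1}\varphi^2\big).$$

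\begin{proposition}\label{sob}
Let $u$ be a positive solution in $D$, $g=|\nabla u|$, $\ell>0$ and $\chi=\min\{1,g^{p-1}/(\ell u^q)\}$. Let $\varphi$ be Lipschitz, with compact support in $D$ contained in a ball of radius $4\ell$. Then, with $C=C(N,p,q)$,
\begin{align}
\|\chi g^{p-2}\varphi^2\|_{\frac p{p-2},\ell}+\|\chi^{-1}g^{p-2}\varphi^2\|_{1,\ell}&\le C\ell^{2-N}\cE_u(\varphi),\label{S1}\\
\|g^{p-2}\varphi^2\|_{p',\ell}&\le C\ell^{2-N}\cE_u(\varphi).\label{S2}
\end{align}
\end{proposition}
\begin{proof}
Since $\frac1{p'}=\frac{p-2}{2p}+\frac12$, \eqref{S2} follows from \eqref{S1} by H\"older's inequality. By scaling we take $\ell=1$. Testing the equation with $\varphi^2/u$ gives
\begin{equation}\label{logc}
\int g^pu^{-2}\varphi^2\le C\cE_u(\varphi).
\end{equation}

\emph{Step 1: pointwise relations.} In $\{g>0\}$ the function $u$ is smooth. Put $\lambda=g^{p-1}u^{-q}$, $n=\nabla u/g$, $Q=I+(p-2)n\otimes n$ and
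$$S=\sum_kQ\nabla u_k\cdot\nabla u_k,\qquad T=Q\nabla g\cdot\nabla g.$$
The equation reads $\operatorname{tr}(QD^2u)=g/\lambda$, so $S\ge cg^2/\lambda^2$. Differentiating it gives $\dv(g^{p-2}Q\nabla u_k)=qu^{q-1}u_k$. We multiply by $u_k/g$ and sum:
\begin{equation}\label{boch}
\dv(g^{p-2}Q\nabla g)\ge g^{p-3}(S-T).
\end{equation}
At a given point choose axes with $n=e_1$. Then $T=(p-1)u_{11}^2+\sum_{k\ge2}u_{1k}^2$ and
$$S-T=(p-1)\sum_{k\ge2}u_{1k}^2+\sum_{i,k\ge2}u_{ik}^2\ge(p-1)\sum_{k\ge2}u_{1k}^2+\frac{((p-1)u_{11}-g/\lambda)^2}{N-1}.$$
Thus $S\ge T$. Because $(p-1)/(N-1)>1$, there is also $c_1>0$ such that
\begin{equation}\label{kato}
S-T\ge(1+c_1)T-Cg^2/\lambda^2.
\end{equation}

\emph{Step 2: an integral estimate.} Let $L\ge1$, $\chi_L=\min\{1,\lambda/L\}$ and $b=\chi_L/g$. As $b\le g^{p-2}u^{-q}$, the function $\varphi^2(b-\eps)_+$ is Lipschitz with compact support in $\{g>0\}$. Using it in \eqref{boch},
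\begin{multline*}
\int_{b>\eps}\varphi^2\big[(b-\eps)g^{p-3}(S-T)+g^{p-2}Q\nabla g\cdot\nabla b\big]\\
\le C\int_{b>\eps}\chi_Lg^{p-3}T^{1/2}|\varphi||\nabla\varphi|.
\end{multline*}
Where $\lambda\ge L$ we have $b=1/g$. By \eqref{kato}, for small $\eps$ the bracket is then at least $g^{p-4}(\frac{c_1}2T-Cg^2L^{-2})$. Where $\lambda<L$ we have $\nabla b/b=(p-2)\nabla g/g-q\nabla u/u$, and the bracket is at least
$$(b-\eps)g^{p-3}(S-T)+\chi_Lg^{p-4}\big(\tfrac{p-2}2T-Cg^4u^{-2}\big).$$
Absorb the right-hand side by Young's inequality, use \eqref{logc} and let $\eps\to0$. With $X=\int g^{p-2}\varphi^2$ and $R=\cE_u(\varphi)+L^{-2}X$, we obtain
$$\int\chi_Lg^{p-4}T\varphi^2+\int_{\lambda<L}\chi_Lg^{p-4}S\varphi^2\le CR,$$
where $C$ does not depend on $L$.

\emph{Step 3: conclusion.} The function $\psi=(\chi_Lg^{p-2})^{1/2}\varphi$ is continuous and vanishes on $\{g=0\}$. By Step 2 and \eqref{logc}, it belongs to $H^1_0$ and $\int|\nabla\psi|^2\le CR$. As $p>N$, the exponent $2p/(p-2)$ is below the Sobolev exponent. Together with $S\ge cg^2/\lambda^2$ this gives
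$$\|\chi_Lg^{p-2}\varphi^2\|_{\frac p{p-2},1}+\frac1L\int_{\lambda<L}\lambda^{-1}g^{p-2}\varphi^2\le CR.$$
Splitting $X$ according to $\lambda\ge1$ or $\lambda<1$, we get $X\le CLR=CL\cE_u(\varphi)+CX/L$. Fix $L=2C$. Then $X+R\le C\cE_u(\varphi)$, and \eqref{S1} follows.
\end{proof}

\subsection{The quotient of two solutions}\label{pair}
Let $u,v\in C^1(\overline D)$ be solutions in $D$, positive on $\overline D$. Let $0\le\eta\le1$ and $w=(1+\eta)v+\eta$, so that $V:=w^{1-p}\Delta_pw\le v^\sigma$. Let $O\subset D$ be an open set on which $w\le u$. Put $\ba(\xi)=|\xi|^{p-2}\xi$ and
\begin{gather*}
U=\log u,\quad W=\log w,\quad z=U-W,\quad G=|\nabla U|,\quad H=|\nabla W|,\\
\A=u^p\int_0^1D\ba(\nabla W+t\nabla z)\,dt,\qquad\Gamma=u^p(G^{p-2}+H^{p-2}).
\end{gather*}
The matrix $\A$ is symmetric and its eigenvalues are comparable to $\Gamma$. For small $\eps>0$ we set $\A_\eps=\A+\eps I$ and $\Gamma_\eps=\Gamma+\eps$. In the weak sense,
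\begin{align}
\dv(u^p\ba(\nabla U))&=u^p(u^\sigma+G^p),\label{idU}\\
\dv(u^p\ba(\nabla W))&=u^p\big(V-(p-1)H^p+p\,\ba(\nabla W)\cdot\nabla U\big).\label{idW}
\end{align}
Subtracting,
\begin{equation}\label{pic}
\dv(\A\nabla z)=u^p(u^\sigma-V)+\mathcal B,
\end{equation}
where $\mathcal B=u^p(G^p-H^p-p\,\ba(\nabla W)\cdot\nabla z)$. By Taylor's formula, $\mathcal B$ is comparable to $\A\nabla z\cdot\nabla z$.

\begin{lemma}\label{pairlem}
For $\phi\in H^1_0(O)$,
\begin{equation}\label{hardy}
\int u^p(u^\sigma+G^p+H^p)\phi^2+\cE_u(u\phi)\le C\int\Gamma|\nabla\phi|^2.
\end{equation}
If $\phi$ is supported in a ball of radius $4\ell$, then
\begin{equation}\label{S3}
\|\Gamma_\eps\phi^2\|_{p',\ell}\le C\ell^{2-N}\int\Gamma_\eps|\nabla\phi|^2.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\phi\in C_c^\infty(O)$. Testing \eqref{idU} with $\phi^2$ bounds $\int u^p(u^\sigma+G^p)\phi^2$, and hence $\cE_u(u\phi)$. Testing \eqref{idW} with $\phi^2$ and using $V\le u^\sigma$ in $O$,
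$$(p-1)\int u^pH^p\phi^2\le\int u^p(u^\sigma+pH^{p-1}G)\phi^2+2\int u^pH^{p-1}|\phi||\nabla\phi|.$$
Young's inequality gives \eqref{hardy}.

Now apply \eqref{S2} to $u$ with $\varphi=u\phi$, and to $v$ with $\varphi=u^{p/2}w^{1-p/2}\phi$. In the second case $|\nabla v|^{p-2}\varphi^2$ is comparable to $u^pH^{p-2}\phi^2$. Since $v^{q-1}w^{2-p}\le u^\sigma$,
$$\cE_v(\varphi)\le C\int\Gamma\big(|\nabla\phi|^2+(G+H)^2\phi^2\big)+\int u^{p+\sigma}\phi^2\le C\int\Gamma|\nabla\phi|^2.$$
This proves \eqref{S3} for $\Gamma$. For the constant weight $\eps$ it is the usual Sobolev inequality.
\end{proof}

\section{The exit measure}
We keep the notation of Section \ref{pair} and assume $\eps\le\min u^p$. Functions of $H^1_0(O)$ are extended by zero. We will use the standard absorption lemma \cite[Ch.~6]{Gi}: if $X\ge0$ is bounded on $[b_0,b_1]$ and $X(b)\le\frac12X(b')+(b'-b)^{-m}Y$ whenever $b<b'$, then $X(b_0)\le C_m(b_1-b_0)^{-m}Y$.

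The next lemma bounds the flux of a subsolution near the boundary by values taken mostly far from the boundary.

\begin{lemma}\label{flux}
There are constants $r\in(1,2)$ and $\alpha>0$ with the following property. Let $y\in\partial D$, $\ell\le\beta_0$, and let $0\le\gamma\in H^1_0(O)\cap L^\infty$ satisfy $\dv(\A_\eps\nabla\gamma)\ge0$ in $O\cap B(y,4\ell)$. Put
$$\cN(y,\ell)=\big(u^p(y_\ell)\ell^{N-p}\big)^{1-\frac1r}\Big(\ell^{-2}\int_{B(y,2\ell)}\Gamma_\eps\gamma^r\Big)^{\frac1r}.$$
\begin{enumerate}
\item[(a)] $\ell^{-1}\int_{B(y,\ell)}\Gamma_\eps|\nabla\gamma|\le C\cN(y,\ell)$.
\item[(b)] For every $M>0$, $\ \cN(y,\ell)\le C_Mu^p(y_\ell)\ell^{-p}\int_{B(y,4\ell)}\gamma\,(\delta_D/\ell)^M$.
\item[(c)] If $|O\cap B(y,\ell)|\le\alpha\ell^N$, then $\cN(y,\ell/2)\le2^{-N}\cN(y,\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale the variable so that $B(y,\ell)$ becomes $B_1$. Let $d=\delta_D/\ell$ and $\hat\Gamma=\Gamma_\eps/(u^p(y_\ell)\ell^{2-p})$. By (F3), $\hat\Gamma\le Cd^{-k}$ in $D\cap B_4$ for a fixed $k$. Moreover $\int_{D\cap B_4}d^{-s}\le C_s$ for $s<1$. Choose $r\in(1,2)$ with $2kp(r-1)<1$, and put $\Theta=\hat\Gamma\gamma^r$.

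Let $\xi\in C_c^\infty(B_4)$. Test the inequality with $\xi^2((\gamma+t)^{r-1}-t^{r-1})$ and let $t\to0$. This gives $\int\hat\Gamma\gamma^{r-2}|\nabla\gamma|^2\xi^2\le C\int\Theta|\nabla\xi|^2$. We apply \eqref{S3} to $\xi\gamma^{r/2}$ and obtain, for $1\le b<b'\le3$,
\begin{equation}\label{RH}
\|\Theta\|_{L^{p'}(B_b)}+\int_{B_b}\hat\Gamma\gamma^{r-2}|\nabla\gamma|^2\le\frac C{(b'-b)^2}\int_{B_{b'}}\Theta.
\end{equation}

(a) Let $J=\int_{B_2}\Theta$. We have $\hat\Gamma\gamma^{2-r}=\Theta^{(2-r)/r}\hat\Gamma^{(2r-2)/r}$, and the last factor is bounded in $L^p$ by the choice of $r$. Hence $\int_{B_1}\hat\Gamma\gamma^{2-r}\le CJ^{(2-r)/r}$, and
$$\int_{B_1}\hat\Gamma|\nabla\gamma|\le\Big(\int_{B_1}\hat\Gamma\gamma^{r-2}|\nabla\gamma|^2\Big)^{1/2}\Big(\int_{B_1}\hat\Gamma\gamma^{2-r}\Big)^{1/2}\le CJ^{1/r}.$$

(b) Let $Y=(\int_{B_4}\gamma d^M)^r$. Choose $\theta>0$ so small that $\frac{1-\theta}{p'}+r\theta+\frac1{2p}\le1$ and $2p(k+Mr)\theta<1$. From
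$$\Theta\le C\,\Theta^{1-\theta}(\gamma d^M)^{r\theta}d^{-(k+Mr)\theta},$$
H\"older's inequality and \eqref{RH}, we get for $2\le b<b'\le3$
$$\int_{B_b}\Theta\le C\|\Theta\|_{L^{p'}(B_b)}^{1-\theta}Y^\theta\le\frac12\int_{B_{b'}}\Theta+C(b'-b)^{-2/\theta}Y.$$
The absorption lemma gives $J\le C_MY$, which is (b).

(c) By H\"older's inequality and \eqref{RH}, $\int_{B_1}\Theta\le C\alpha^{1/p}J$. Since $u(y_{\ell/2})\le Cu(y_\ell)$, it suffices to take $\alpha$ small.
\end{proof}

Fix $\kappa>0$ with $\kappa\le\min\{1,\sigma\}$ and $\mathcal B\ge\kappa\A\nabla z\cdot\nabla z$, and let
$$\zeta=\big(1-(w/u)^\kappa\big)_+.$$
For a nonempty open set $\omega\Subset\Omega$ put $\rho=\mathbf 1_\omega/|\omega|$ and $\ell_\omega=\min\{\beta_0,\frac16\operatorname{dist}(\omega,\partial\Omega)\}$.

\begin{proposition}\label{key}
Let $D=\Omega_\beta$ with $0<\beta\le\ell_\omega$, and $O=\{x\in D:u>w\}$. There is a positive measure $P$ on $\partial D$, of mass at most $1$, such that:
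\begin{enumerate}
\item[(i)] $\int\rho\zeta\,dx\le\int\zeta\,dP$.
\item[(ii)] $\int I^D_v\,dP\le C_\omega$, where $C_\omega$ is independent of $u,v,\eta,\beta$.
\item[(iii)] If $y\in\partial D$, $\ell\le\ell_0\le\ell_\omega$ and $|O\cap B(y,t)|\le\alpha t^N$ for all $t\in[\ell,\ell_0]$, then
$$P(B(y,\ell/2))\le\frac{C(\ell/\ell_0)^N}{\ell_0^p\,v^\sigma(y_{\ell_0})}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
In $O$ we have $\zeta=1-e^{-\kappa z}$ and $u^\sigma-V\ge v^\sigma(e^{\kappa z}-1)$. So \eqref{pic} gives
\begin{equation}\label{sub}
\dv(\A\nabla\zeta)\ge\kappa u^pv^\sigma\zeta\quad\text{in }O.
\end{equation}
Let $\gamma\in H^1_0(O)$ solve $-\dv(\A_\eps\nabla\gamma)+\kappa u^pv^\sigma\gamma=\rho$ in $O$. It is nonnegative and bounded, and $\eps\int|\nabla\gamma|^2$ stays bounded as $\eps\to0$. For Lipschitz $\phi$ on $\overline D$ define
\begin{equation}\label{P}
\int\phi\,dP_\eps=\int_O\big(\rho\phi-\A_\eps\nabla\gamma\cdot\nabla\phi-\kappa u^pv^\sigma\gamma\phi\big).
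\end{equation}
If $\phi\ge0$, test the equation with $\phi\min\{1,\gamma/t\}$ and let $t\to0$. This shows that the right-hand side is nonnegative. So $P_\eps$ is a positive measure, carried by $\partial O$. Taking $\phi=1$,
\begin{equation}\label{mass}
P_\eps(\partial O)+\kappa\int u^pv^\sigma\gamma\le1.
\end{equation}
Taking $\phi=\zeta$ and testing \eqref{sub} with $\gamma$, we get $\int\zeta\,dP_\eps\ge\int\rho\zeta-O(\sqrt\eps)$. Let $P$ be a weak limit point of $P_\eps|_{\partial D}$ as $\eps\to0$. Since $\zeta=0$ on $\partial O\cap D$, (i) follows.

Let $y\in\partial D$, $\ell\le\ell_\omega$ and $a(y,\ell)=\ell^pv^\sigma(y_\ell)$. The ball $B(y,4\ell)$ does not meet $\omega$, so Lemma \ref{flux} applies. A cut-off function in \eqref{P} and part (a) give
\begin{equation}\label{PN}
P_\eps(B(y,\ell/2))\le C\cN(y,\ell).
\end{equation}
By \eqref{chain} for $u$ and $v$, and part (b) with $M$ large,
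\begin{equation}\label{aN}
a(y,\ell)\cN(y,\ell)\le C\int_{B(y,4\ell)}u^pv^\sigma\gamma\,\frac{\delta_D}\ell.
\end{equation}
Cover $\partial D$ by balls $B(y^i,\ell/2)$, $y^i\in\partial D$, such that the $B(y^i,4\ell)$ have bounded overlap. Using \eqref{chain} again,
$$\int_{\partial D}a(y,\ell)\,dP_\eps(y)\le C\int_{\delta_D<4\ell}u^pv^\sigma\gamma\,\frac{\delta_D}\ell.$$
Integrate over $(0,\ell_\omega)$ against $d\ell/\ell$. By \eqref{mass}, the right-hand side gives at most $C$. Now $I_v^D(y)=\int_0^{\beta_0}a(y,\ell)\,d\ell/\ell$ is continuous in $y$, and $a\le C$ by (F2). This proves (ii).

Finally, \eqref{aN} and \eqref{mass} give $\cN(y,\ell_0)\le C/a(y,\ell_0)$. Iterating Lemma \ref{flux}(c) and using \eqref{PN}, we obtain (iii).
\end{proof}

\section{The boundary trace}
\subsection{Uniqueness}
\begin{theorem}\label{T1}
Let $p>N$, $q>p-1$, and let $u,v$ be positive solutions of \eqref{eq}. Assume that for every $y\in\partial\Omega\setminus\Sing(v)$ and every $\theta>0$,
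\begin{equation}\label{nt}
\limsup_{x\to y,\ \delta(x)\ge\theta|x-y|}\ \frac{1+u(x)}{1+v(x)}\le1.
\end{equation}
Then $u\le v$ in $\Omega$. Consequently $u=v$ if and only if $\Sing(u)=\Sing(v)$ and $(1+u)/(1+v)\to1$ nontangentially at every other boundary point.
\end{theorem}
\begin{proof}
Fix $\omega\Subset\Omega$ and $\eta\in(0,1]$. Let $P^\beta$ be the measure given by Proposition \ref{key} in $\Omega_\beta$, and let $P$ be a weak limit point as $\beta\to0$. It is carried by $\partial\Omega$, and $\int\rho\zeta\le P(\partial\Omega)$ by (i). We show that $P=0$.

For $t_0>0$, pass to the limit in (ii) with the integral defining $I_v^{\Omega_\beta}$ restricted to $t>t_0$. Then let $t_0\to0$. This gives $\int I_v\,dP\le C_\omega$, so $P(\Sing(v))=0$.

Let $y\notin\Sing(v)$. By \eqref{nt}, for every $\theta>0$ the set $\{u>w\}$ is contained near $y$ in $\{\delta(x)<\theta|x-y|\}$. Hence there is $\ell_0\le\ell_\omega$ such that $|\{u>w\}\cap B(y,2t)|\le\alpha t^N$ for $t\le\ell_0$. If $4\beta\le\ell\le\ell_0$, we may apply (iii) at the point $y_\beta\in\partial\Omega_\beta$. It gives $P^\beta(B(y,\ell/4))\le C_y\ell^N$ with $C_y$ independent of $\beta$ and $\ell$. The same bound holds for $P$.

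Thus $\partial\Omega\setminus\Sing(v)$ is contained in the union of the sets
$$E_n=\{y\in\partial\Omega:P(B(y,\ell))\le n\ell^N\text{ for all }\ell\le1/n\}.$$
Each $E_n$ is covered by $C\ell^{1-N}$ balls of radius $\ell$ centred in $E_n$, so $P(E_n)=0$. Therefore $P=0$, and $u\le(1+\eta)v+\eta$ in $\omega$. As $\eta$ and $\omega$ are arbitrary, $u\le v$.
\end{proof}

The theorem has the following immediate consequence.

\begin{corollary}
Let $F\subset\partial\Omega$ and $f:\partial\Omega\setminus F\to[0,\infty)$ be arbitrary. At most one positive solution $v$ satisfies $F\subset\Sing(v)$ and has nontangential limit $f$ at each point of $\partial\Omega\setminus F$. If it exists, it is the largest solution with these nontangential limits.
\end{corollary}

\subsection{Approximation by solutions without singular points}
In \cite{VY}, a measure is approximated by its restrictions to the sets where a potential is bounded. We follow the same idea. Here the set depends on the unknown solution, and we find it by a fixed point argument.

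\begin{lemma}\label{cut}
Let $u$ be a positive solution, $\omega\Subset\Omega$ and $K\ge1$. There is a solution $v\le u$ such that $I_v\le CK$ on $\partial\Omega$ and $\int_\omega(1-v/u)\le C_\omega/K$. The constants are independent of $u$ and $K$.
\end{lemma}
\begin{proof}
Let $D=\Omega_\beta$, $0<\beta<\ell_\omega$. Let $\theta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,K]$ and to $0$ on $[2K,\infty)$. The map
$$f\longmapsto u\,\theta\big(I^D_{\mathbb S[f]}\big)$$
sends $\{f\in C(\partial D):0\le f\le u\}$ into itself. It is continuous by (F1). It is compact because the functions $\mathbb S[f]$ are uniformly bounded, and equicontinuous on compact subsets of $D$. By Schauder's theorem it has a fixed point $f$. Then $v=\mathbb S[f]\le u$ satisfies, on $\partial D$,
$$v=u\ \text{ where }I^D_v\le K,\qquad v=0\ \text{ where }I^D_v\ge2K.$$
In particular $v\not\equiv0$. Hence $v>0$ in $D$, and the closed set $F=\{I_v^D\le2K\}$ is not empty.

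Let $y\in\partial D\setminus F$, let $y'$ be a nearest point of $F$, and put $s=|y-y'|$. The extension of $v$ by zero is a subsolution in $B(y,s)$. So $v^\sigma(y_t)\le Cs^{-p}$ for $t\le s/2$, by (F2). For $t\ge s/2$, \eqref{chain} gives $v(y_t)\le Cv(y'_t)$. Therefore $I^D_v\le CK$ on all of $\partial D$.

Apply Proposition \ref{key} with $\eta=0$ in $D'=\Omega_{\beta'}$, and let $\beta'\downarrow\beta$. Since $u,v\in C(\overline D)$, the function $\zeta$ tends to $0$ uniformly on $\{y\in\partial D':I_v^{D'}(y)\le K/2\}$. By (ii), the rest of $\partial D'$ has $P$-measure at most $2C_\omega/K$. So (i) gives $\int\rho\zeta\le2C_\omega/K$. Also $1-v/u\le\zeta/\kappa$. We conclude by letting $\beta\to0$, using (F3) and Fatou's lemma.
\end{proof}

\begin{theorem}\label{T2}
Let $p>N$ and $q>p-1$. Every positive solution $u$ of \eqref{eq} is the limit of an increasing sequence of positive solutions $v_j$ with $\sup_{\partial\Omega}I_{v_j}<\infty$.
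\end{theorem}
\begin{proof}
Let $\omega_j=\Omega_{\beta_0/j}$, and choose $K_j\ge1$ with $C_{\omega_j}/K_j\le2^{-j-1}|\omega_1|$. For fixed $n$ put $v_{n,n+1}=u$. For $j=n,n-1,\dots,1$, let $v_{n,j}$ be obtained from $v_{n,j+1}$ by Lemma \ref{cut} with $\omega_j$ and $K_j$. These solutions are positive and increase with $j$. They satisfy $I_{v_{n,j}}\le CK_j$ and
$$\int_{\omega_j}\Big(1-\frac{v_{n,j}}u\Big)\le\sum_{i=j}^n\int_{\omega_i}\Big(1-\frac{v_{n,i}}{v_{n,i+1}}\Big)\le2^{-j}|\omega_1|.$$
Along a diagonal subsequence, $v_{n,j}\to v_j$ for every $j$. The limits inherit the order and both bounds. Hence they are positive and $v_j\uparrow u$.
\end{proof}

\section{The planar case}
In this section $N=2<p$, and $C_K,c_K$ denote constants which may also depend on $K$. Our aim is the following estimate.

\begin{proposition}\label{maj}
Let $u_0\in C^{1,\alpha_0}(\overline D)$, $\alpha_0>0$, be a solution which is positive on $\overline D$ and satisfies $I^D_{u_0}\le K$. Let $h$ be the $p$-harmonic function with the same boundary values. Then $u_0\le h\le C_Ku_0$.
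\end{proposition}

\subsection{Superlevel sets}
Let $u\in C^1(\overline D)$ be a solution, positive on $\overline D$, with $I_u^D\le K$, and let $U=\log u$. For $j\in\mathbb Z$, a component $\Sigma$ of $\{x\in\overline D:U>j-2\}$ and $0\le b\le1$, set
$$\Sigma^b=\Sigma\cap\{j-b\le U\le j+1+b\},\qquad a_\Sigma=e^{\sigma j}(\operatorname{diam}\Sigma)^p.$$
We consider only the finitely many pairs $(j,\Sigma)$ with $\Sigma^0\ne\emptyset$, and we denote such a pair by $\Sigma$. The layers $\Sigma^0$ cover $\overline D$. Each $\Sigma$ meets $\partial D$, by the maximum principle. The next lemma is the only place where we use $N=2$.

\begin{lemma}\label{level}
For every $y\in\partial D$, $\ \sum_{\Sigma\ni y}a_\Sigma\le C_KI^D_u(y)$.
\end{lemma}
\begin{proof}
Let $y\in\Sigma$ and $d=\operatorname{diam}\Sigma$. We claim that, for a small constant $c_0$,
\begin{equation}\label{low}
u(y_t)\ge c\min\{e^j,t^{-p/\sigma}\}\qquad\text{for }0<t\le c_0d.
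\end{equation}
Take $y=0$, with inner normal $e_2$. If $c_0$ is small, $\partial D\cap B(0,t)$ is a graph contained in $\{|x_2|\le t/100\}$. There is an arc $\mathcal C\subset\Sigma\cap\overline{B(0,t)}$ joining $0$ to $\partial B(0,t)$. If it has a point with $x_2\ge t/32$, then \eqref{low} follows from \eqref{chain}.

Otherwise we may assume that $\mathcal C$ ends in $\{x_1>0.9t\}$. Let $x^*=(t/2,-t/8)$ and $B^*=B(x^*,t/4)$. Within $B^*$, the arc separates $\{x_2>t/32\}$ from $\{x_2<-t/32\}$. Let $B^+$ be the component of $B^*\setminus\mathcal C$ containing the upper part. The set $B^*\setminus\overline D$ is connected, avoids $\mathcal C$ and contains the lower part. Hence $B^+\subset D$, and $|x-x^*|\ge t/10$ in $B^+$. There $\Delta_p(t/|x-x^*|)\ge ct^{-p}$. So, for small $c$, the function
$$c\min\{e^j,t^{-p/\sigma}\}\Big(\frac t{|x-x^*|}-4\Big)$$
is a subsolution in $B^+$, and it lies below $u$ on $\partial B^+\subset\mathcal C\cup\partial B^*$. Comparing at the point $(t/2,t/12)$ and using \eqref{chain}, we obtain \eqref{low}.

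By \eqref{low}, $K\ge c\int_0^{c_0d}\min\{e^{\sigma j}t^p,1\}\,dt/t$, so $a_\Sigma\le C_K$. Then \eqref{low} gives $u^\sigma(y_t)\ge c_Ke^{\sigma j}$ for $t\le c_0d$. For each $j$, at most one component contains $y$. Summing a geometric series,
$$\sum_{\Sigma\ni y}e^{\sigma j}\,\mathbf 1_{\{t\le c_0\operatorname{diam}\Sigma\}}\le C_Ku^\sigma(y_t).$$
It remains to integrate against $t^{p-1}dt$.
\end{proof}

\subsection{The $p$-harmonic majorant}
\begin{proof}[Proof of Proposition \ref{maj}]
For $\tau\ge0$ let $u_\tau=\mathbb S[e^{-\tau}u_0]$ and $k_\tau=\max I^D_{u_\tau}\le K$. By comparison,
$$e^{-\nu}u_\tau\le u_{\tau+\nu}\le u_\tau\qquad(\nu>0).$$
The function $e^\tau u_\tau$ has boundary value $u_0$, and its $p$-Laplacian is $e^{-\sigma\tau}(e^\tau u_\tau)^q$. By (F1) it increases to $h$ as $\tau\to\infty$.

Fix $x_0\in D$. By (F3), there is a ball $B_0\Subset D$ centred at $x_0$ on which every $\log u_\tau$ has oscillation less than $1$. Put $\rho=\mathbf 1_{B_0}/|B_0|$.

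Fix $\tau$. We use Section \ref{pair} with $u=u_\tau$, $v=w=u_{\tau+\nu}$, $O=D$ and $0<\eps\le\nu$. Let $0\le\gamma\in H^1_0(D)\cap L^\infty$ solve $-\dv(\A_\eps\nabla\gamma)=\rho$. As in \eqref{P}, the formula
\begin{equation}\label{P2}
\int\phi\,dP=\int(\rho\phi-\A_\eps\nabla\gamma\cdot\nabla\phi)
\end{equation}
defines a probability measure on $\partial D$.

Below, $o(1)$ refers to $\nu\to0$, uniformly in $\eps\le\nu$. By (F1), $w\to u$ in $C^1(\overline D)$. So $\A_\eps\to\A^0:=u^pD\ba(\nabla U)$ and $\Gamma_\eps\to2u^pG^{p-2}$ uniformly. By \eqref{hardy}, $\int(\gamma^2+\Gamma_\eps|\nabla\gamma|^2)$ stays bounded. We first prove that
\begin{equation}\label{abs}
\int u^{q+1}\gamma\le C_Kk_\tau^{1/(p-1)}+o(1).
\end{equation}

We estimate the integral over each layer $\Sigma^0$. By Lemma \ref{level}, $a_\Sigma\le C_Kk_\tau$. When working with one layer, we use the scaling of the equation to make $\operatorname{diam}\Sigma=1$. We rescale $\eps$ like $\Gamma$, and $\gamma$ so that its source remains a probability density. The integrals of $u^{q+1}\gamma$ and $\Gamma_\eps G^2\gamma$ are unchanged. On $\Sigma^1$, $u$ becomes comparable to the number $s$ defined by $s^\sigma=a_\Sigma$. We use \eqref{S1} and \eqref{S3} with $\ell=1$.\smallskip

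\emph{Step 1: layers with $\Sigma^1\cap B_0\ne\emptyset$.} There are at most four of them. Let $\gamma_t=\min\{\gamma,t\}$, so that $\int\Gamma|\nabla\gamma_t|^2\le Ct$. Let $\xi$ be $\mathbf 1_\Sigma$ times a cut-off function of $U$, equal to $1$ on $\Sigma^0$ and supported in $\Sigma^1$. Applying \eqref{hardy} to $\xi\gamma_t$ and then to $\gamma_t$,
$$\cE_u(u\xi\gamma_t)\le C\int\Gamma(|\nabla\gamma_t|^2+G^2\gamma_t^2)\le Ct.$$
Let $E=\Sigma^0\cap\{\gamma>t\}$ and $\theta=\frac{p-2}{p-1}$. Since $|\nabla u|^{p-2}\ge(\chi u^q)^\theta$, \eqref{S1} gives
$$\|\chi^{1+\theta}\|_{L^{p/(p-2)}(E)}+\|\chi^{\theta-1}\|_{L^1(E)}\le Cs^{-q\theta-2}t^{-1}.$$
By (F4), $1=(\chi^{1+\theta})^{\frac{1-\theta}2}(\chi^{\theta-1})^{\frac{1+\theta}2}$ almost everywhere. H\"older's inequality then bounds $|E|^{1-(1-\theta)/p}$ by $Cs^{-q\theta-2}t^{-1}$. Also $|E|\le C$. Integrating in $t$, we get $\int_{\Sigma^0}\gamma\le Cs^{-q\theta-2}$, and so
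\begin{equation}\label{st1}
\int_{\Sigma^0}u^{q+1}\gamma\le Ca_\Sigma^{1/(p-1)}.
\end{equation}

\emph{Step 2: layers with $\Sigma^1\cap B_0=\emptyset$.} Let $d\mu=s^{-p}\Gamma_\eps G^2dx$ on $\Sigma^1$. By (F4), $\mu$ has the same null sets as Lebesgue measure. Moreover $\int_EG^p\le C\mu(E)$ for $E\subset\Sigma^1$. Since $a_\Sigma\le C_K$, there is $\Lambda=C_K\ge1$ such that $\chi=1$ on $\Sigma^1\cap\{G>\Lambda\}$. On this set $\Gamma_\eps\le3u^pG^{p-2}$ when $\nu$ is small.

Let $\phi\in H^1_0(D)$ vanish outside $E\subset\Sigma^1$. Splitting according to $G\le\Lambda$ or $G>\Lambda$,
$$\int\Gamma_\eps G^2\phi^2\le\Lambda\|G\|_{L^p(E)}\|\Gamma_\eps\phi^2\|_{p',1}+3\|G\|_{L^p(E)}^2\|\chi u^pG^{p-2}\phi^2\|_{\frac p{p-2},1}.$$
By \eqref{S3}, \eqref{S1} and \eqref{hardy}, it follows that
\begin{equation}\label{FK}
\int\phi^2d\mu\le C_K\big(\mu(E)^{1/p}+\mu(E)^{2/p}\big)\,s^{-p}\int\Gamma_\eps|\nabla\phi|^2.
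\end{equation}

We now run De Giorgi's iteration with cut-off functions of $U$. For $0\le b<b'\le1$ and $t>0$ put
$$b_n=b+2^{-n}(b'-b),\quad t_n=(2-2^{-n})t,\quad Y_n=\int_{\Sigma^{b_n}}(\gamma-t_n)_+^2d\mu.$$
Let $\xi_n=1$ on $\Sigma^{b_{n+1}}$ and $\xi_n=0$ outside $\Sigma^{b_n}$, with $|\nabla\xi_n|\le C2^nG/(b'-b)$. Put $\phi_n=\xi_n(\gamma-t_{n+1})_+$. Since $\rho=0$ on $\Sigma^1$ and $\gamma=0$ on $\partial D$, Caccioppoli's inequality gives
$$s^{-p}\int\Gamma_\eps|\nabla\phi_n|^2\le C4^n(b'-b)^{-2}Y_n.$$
Also $\mu(\{\phi_n>0\})\le4^{n+1}Y_n/t^2$. If $Y_0\le t^2$, then \eqref{FK} yields
$$Y_{n+1}\le C_K16^n(b'-b)^{-2}\,Y_n\,(Y_n/t^2)^{1/p}.$$
So $Y_n\to0$ provided $Y_0\le c_K(b'-b)^{2p}t^2$. Therefore
$$\operatorname*{ess\,sup}_{\Sigma^b}\gamma\le C_K(b'-b)^{-p}\|\gamma\|_{L^2(\Sigma^{b'},\mu)}.$$
Interpolating $L^2$ between $L^1$ and $L^\infty$ and using the absorption lemma, we get $\gamma\le C_K\int_{\Sigma^1}\gamma\,d\mu$ a.e.\ on $\Sigma^0$. Hence
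\begin{equation}\label{st2}
\int_{\Sigma^0}u^{q+1}\gamma\le C_Ka_\Sigma\int_{\Sigma^1}\Gamma_\eps G^2\gamma.
\end{equation}

\emph{Step 3: summation.} We return to the original variables. Let $\vartheta(t)=(1-e^{-t-3/2})_+^3$. This $C^2$ function satisfies $0\le\vartheta\le1$, $\vartheta'\ge0$ and $\vartheta'+\vartheta''\ge0$, and the last inequality is strict on $[-1,2]$. Put $\phi=\vartheta(U-j)\mathbf 1_\Sigma$. Since $\A^0\nabla U=(p-1)u^p\ba(\nabla U)$, \eqref{idU} gives
$$\dv(\A^0\nabla\phi)=(p-1)u^p\big(\vartheta'u^\sigma+(\vartheta'+\vartheta'')G^p\big)\mathbf 1_\Sigma\ge c\,u^pG^p\mathbf 1_{\Sigma^1}.$$
The matrix $\A_\eps-\A^0$ is both $o(1)$ and $O(\Gamma_\eps)$, so its norm is at most $o(1)\Gamma_\eps^{1/2}$. By \eqref{P2} and the bounds on $\gamma$,
$$P(\Sigma)\ge-\int\A^0\nabla\phi\cdot\nabla\gamma-o(1)\ge c\int_{\Sigma^1}\Gamma_\eps G^2\gamma-o(1).$$
By Lemma \ref{level}, $\sum_\Sigma a_\Sigma P(\Sigma)\le C_Kk_\tau$. The finite family of layers does not depend on $\nu$. Adding \eqref{st1} and \eqref{st2} therefore proves \eqref{abs}.\smallskip

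\emph{Step 4: integration in $\tau$.} We have $0\le z\le\nu$, and $z=\nu$ on $\partial D$. By \eqref{pic},
$$\dv(\A\nabla z)\le\sigma u^{q+1}z+C\A\nabla z\cdot\nabla z.$$
So, for small $\nu$, the function $Z=\log(z+\nu^2)$ satisfies $\dv(\A\nabla Z)\le\sigma u^{q+1}$. Take $\phi=Z$ in \eqref{P2}, use \eqref{abs} and let $\eps\to0$. We obtain
$$\log\nu\le\int\rho Z+C_Kk_\tau^{1/(p-1)}+o(1).$$
By Jensen's inequality,
$$\liminf_{\nu\to0}\frac1\nu\int\rho\log\frac{u_\tau}{u_{\tau+\nu}}\ge\exp\big(-C_Kk_\tau^{1/(p-1)}\big).$$
The function $\tau\mapsto\int\rho\log u_\tau$ is Lipschitz. Integrating in $\tau$ and shrinking $B_0$ to $x_0$, we find
\begin{equation}\label{ode}
\log\frac{u_0}{u_\tau}\ge\int_0^\tau\exp\big(-C_Kk_t^{1/(p-1)}\big)\,dt\quad\text{in }D.
\end{equation}
Since $k_t\le K$, this first gives $u_\tau\le e^{-c_K\tau}u_0$, and hence $k_\tau\le Ke^{-\sigma c_K\tau}$. Inserting this bound in \eqref{ode},
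$$\log\frac{e^\tau u_\tau}{u_0}\le C_K\int_0^\infty k_t^{1/(p-1)}dt\le C_K.$$
Letting $\tau\to\infty$ ends the proof.
\end{proof}

\subsection{Moderate solutions and removable sets}
\begin{theorem}\label{T3}
Let $N=2$, $p>2$ and $q>p-1$.
\begin{enumerate}
\item[(i)] If $v$ is a positive solution of \eqref{eq} with $I_v\le K$, there is a $p$-harmonic function $h$ with $v\le h\le C_Kv$.
\item[(ii)] If $h$ is a positive $p$-harmonic function with $I_h\le K$, there is a solution $v$ with $v\le h\le C_Kv$.
\item[(iii)] Every positive solution of \eqref{eq} is $\sigma$-moderate.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D=\Omega_\beta$, $\beta>0$. In case (i), $I_v^D\le K+C$ by (F2), and we apply Proposition \ref{maj} to $v$. In case (ii), $I^D_h\le CK$ by Harnack's inequality, and we apply it to $\mathbb S[h]\le h$. In both cases we let $\beta\to0$ along a subsequence. Assertion (iii) follows from (i) and Theorem \ref{T2}.
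\end{proof}

Call a compact set $F\subset\partial\Omega$ \emph{removable} if no positive solution of \eqref{eq} vanishes continuously on $\partial\Omega\setminus F$.

\begin{corollary}\label{rem}
Let $N=2$, $p>2$ and $q>p-1$. A compact set $F\subset\partial\Omega$ is not removable if and only if there is a positive $p$-harmonic function $h$ in $\Omega$ which vanishes continuously on $\partial\Omega\setminus F$ and satisfies
$$\sup_{y\in\partial\Omega}\int_0^{\beta_0}t^{p-1}h^{q+1-p}(y_t)\,dt<\infty.$$
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{T3}(ii). Conversely, let $u$ be a positive solution vanishing on $\partial\Omega\setminus F$. Theorem \ref{T2} gives a positive solution $v\le u$ with bounded $I_v$, and Theorem \ref{T3}(i) provides $h$.
\end{proof}

\end{document}
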